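# Entropy and discrete spectrum on Peano continua: the Gehman dendrite is the only obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that three conditions on a Peano continuum $X$ are equivalent: $X$ contains no Gehman dendrite; every invariant measure of every zero-entropy self-map of $X$ has discrete spectrum; topological entropy is lower semicontinuous on $C(X,X)$. On these spaces we classify the ergodic measures of zero-entropy maps and prove Sarnak's conjecture. On every other Peano continuum Sarnak's conjecture is as hard as in general. This answers the question of Li, Oprocha and Zhang about dendrites with countably many endpoints, and solves their classification problem for all locally connected continua. We also show that the Li–Liang–Oprocha theorem on IN-pairs and IT-pairs characterizes graphs among Peano continua.

## 1. Introduction

All self-maps are continuous, and $h(f)$ denotes topological entropy. A *Peano continuum* is a nondegenerate compact, connected, locally connected metric space. A *dendrite* is a Peano continuum without simple closed curves. The *Gehman dendrite* $\mathbb G$ is the infinite rooted binary tree compactified by its Cantor set of ends.

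An invariant probability measure has *discrete spectrum* if the eigenfunctions span a dense subspace of $L^2$. By Kushnirenko's theorem, this means that all its sequence entropies vanish.

### Previous results

For maps of finite graphs, entropy is given by horseshoes and is lower semicontinuous. This is due to Misiurewicz [17] for the interval and to Llibre and Misiurewicz [16] in general.

Zero-entropy graph maps are very restricted. Li, Oprocha, Yang and Zeng [14] and Li, Liang and Oprocha [13] located their topological sequence entropy, which comes only from non-separable pairs in solenoidal sets. Li, Oprocha and Zhang [15] showed that all their invariant measures have discrete spectrum, and extended this to quasi-graphs. They asked:

> **Question 1.** On which one-dimensional continua does zero topological entropy force every invariant measure to have discrete spectrum?
>
> **Question 2.** Does this hold on every dendrite with countably many endpoints?

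They showed that it fails on $\mathbb G$. The best previous result on Question 2 is due to Foryś-Krawiec, Hantáková, Kupka, Oprocha and Roth [4]. They gave a positive answer when the *closure* of the endpoint set is countable and left the remaining case open.

Sarnak's conjecture asserts that if $h(f)=0$, then
$$\frac1N\sum_{n\le N}\operatorname{Mob}(n)\,\varphi(f^nx)\longrightarrow0$$
for every point $x$ and every continuous $\varphi$, where $\operatorname{Mob}$ is the Möbius function. It is known on the interval [8], on graphs [14, 2], and on dendrites whose endpoint set has countable closure [2, 3, 4].

### New results

A point $x\in X$ is a *local cut point* if $U\setminus\{x\}$ is disconnected for some connected open $U\ni x$. Let $L$ be the set of local cut points. Write $\mathbb T$ for the circle group and $\mathbb Z_2$ for the 2-adic integers. The space $C(X,X)$ has the uniform topology.

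**Theorem A.** *For a Peano continuum $X$ the following are equivalent.*

- **(a)** *$X$ contains no copy of the Gehman dendrite.*
- **(b)** *$X\setminus L$ is countable.*
- **(c)** *Every invariant measure of every zero-entropy self-map of $X$ has discrete spectrum.*
- **(d)** *Every ergodic measure of every zero-entropy self-map of $X$ is isomorphic to an ergodic rotation of $\mathbb Z/k$, $\ \mathbb Z/k\times\mathbb Z_2$ or $\mathbb Z/k\times\mathbb T$, for some $k\ge1$.*
- **(e)** *The function $h:C(X,X)\to[0,\infty]$ is lower semicontinuous.*
- **(f)** *The zero-entropy maps form a closed subset of $C(X,X)$.*

This answers Question 1 for all locally connected continua. The class includes the Hawaiian earring, a comb with a null sequence of teeth attached at a dense set, and the space obtained from an interval by doubling every gap of a Cantor set. Continua that are not locally connected are not treated here.

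**Corollary B.** *If a Peano continuum $X$ contains no Gehman dendrite, Sarnak's conjecture holds for all self-maps of $X$. Otherwise, Sarnak's conjecture for self-maps of $X$ is equivalent to the full conjecture.*

The main work is the following theorem, which holds on every Peano continuum.

**Theorem C.** *Let $f$ be a self-map of a Peano continuum and let $\mu$ be an invariant probability measure carried by $L\cup\operatorname{Per}(f)$.*

1. *If $\mu$ is ergodic, then $\liminf_{g\to f}h(g)\ge h_\mu(f)$.*
2. *If $h(f)=0$, then $\mu$ has discrete spectrum.*
3. *If $h(f)=0$ and $\mu$ is ergodic, then $\mu$ is isomorphic to one of the rotations in* (d). *On a dendrite, $\mathbb Z/k\times\mathbb T$ does not occur.*

The next theorem answers Question 2 and extends Misiurewicz's horseshoe theorem. An *$(n,s)$-horseshoe* is an arc $I$ with $s\ge2$ disjoint subarcs $J_i$ such that $f^n(J_i)\supset I$.

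**Theorem D.** *Let $f$ be a self-map of a dendrite with countably many endpoints.*

1. *If $h(f)=0$, every invariant measure has discrete spectrum, and every nonatomic ergodic measure is isomorphic to an odometer $\mathbb Z/k\times\mathbb Z_2$.*
2. *If $h(f)>0$, then $h(f)$ is the supremum of $\frac1n\log s$ over all $(n,s)$-horseshoes, and*
$$\limsup_{n\to\infty}\frac1n\log\#\operatorname{Fix}(f^n)\ge h(f).$$

Finally we return to the topological results of [13, 14]. Following [10], a set of times is an *independence set* for $(U_0,U_1)$ if every prescription of visits to $U_0$ or $U_1$ at finitely many of these times is realized by an orbit. A pair of points is an *IN-pair* if every pair of neighbourhoods has arbitrarily large finite independence sets, and an *IT-pair* if it has an infinite one. A system is *null* if it has no non-diagonal IN-pair, and *tame* if it has no non-diagonal IT-pair.

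For graph maps, nullness, tameness and the absence of Li–Yorke pairs are equivalent [14]. At zero entropy their non-diagonal IN-pairs and IT-pairs coincide [13]. Neither theorem extends to any other Peano continuum.

**Theorem E.** *Every Peano continuum that is not a graph admits a zero-entropy map that is tame and has no Li–Yorke pair, but is not null.*

### Method

Earlier work on Question 2 rests on a description of $\omega$-limit sets. We need none. Near a typical local cut point there are two bottlenecks, and a connected set can escape only by crossing one of them. If typical orbits separate, these crossings multiply and produce entropy that survives perturbation.

Several ingredients are classical. Section 2 uses ideas from Whyburn's theory of separating points [20]. The passage from separation of orbits to entropy is modelled on Blokh's theorem that sensitive interval maps have positive entropy (see [19]). The Hamming count in Section 3 is Katok's [9]. The link between mean distances and discrete spectrum is developed in [5, 6].

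Throughout, $X$ is a Peano continuum with a metric $d\le1$. We use the following standard facts [1, 18]. Components of open sets are open, and connected open sets are arcwise connected. The subcontinua of $X$ form a compact space in the Hausdorff metric. Dendrites are absolute retracts, and in a dendrite the intersection of two connected sets is connected.

## 2. Cells and traps

A *track* is a connected open set $U$ together with an arc $\alpha\subset U$, ordered from one endpoint $p$ to the other endpoint $q$. Write $\alpha[y,z]$ and $\alpha(y,z)$ for subarcs. Let $A$ be the set of $x\in\alpha(p,q)$ such that $p$ and $q$ lie in different components of $U\setminus\{x\}$. Call these components $P_x$ and $Q_x$. Since $\alpha[p,x)\subset P_x$ and $\alpha(x,q]\subset Q_x$, we have:

$$\text{a connected subset of $U$ containing points $y<z$ of $\alpha$ contains $A\cap\alpha[y,z]$.}\tag{2.1}$$

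The set $A\cup\{p,q\}$ is closed, because an arc from $p$ to $q$ that misses a point also misses nearby points.

Countably many such sets $A$ have union $L$. Indeed, let $x$ disconnect a connected open set $U_0$. Every component of $U_0\setminus\{x\}$ accumulates at $x$. Take $U$ from a fixed countable base of connected open sets, with $x\in U\subset U_0$. Take $p,q\in U$ from a fixed countable dense set, in different components of $U_0\setminus\{x\}$. Fix one arc $\alpha$ for each triple $(U,p,q)$. Then $x\in A$. In particular, $L$ is Borel.

Let $a<b$ be points of $A$ with $A\cap\alpha(a,b)\neq\emptyset$. Let $W(a,b)$ be the component of $U\setminus\{a,b\}$ containing $\alpha(a,b)$. We call $W=W(a,b)$ a *cell* if $\overline W\subset U$. In that case $\partial W=\{a,b\}$. The *core* of $W$ is $W^*=A\cap\alpha(a,b)$. A *crossing* of $W$ is an arc in $U$ with endpoints $a,b$.

**Lemma 2.1.** *Let $W=W(a,b)$ be a cell.*

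1. *Every $W(a',b')$ with $a\le a'<b'\le b$ is a cell contained in $W$, called a subcell. Subcells $W(a',b')$ and $W(a'',b'')$ with $b'<a''$ have disjoint closures.*
2. *Every crossing of $W$ lies in $\overline W$, contains $W^*$, and contains a crossing of each subcell.*

*Proof.* By connectedness $W(a',b')\subset Q_{a'}\cap P_{b'}$, so $W(a',b')\cap\alpha=\alpha(a',b')$. Thus $W(a',b')$ misses $a,b$ and lies in $W$. Its closure lies in $P_{b'}\cup\{b'\}$. The closure of $W(a'',b'')$ is connected and misses $b'$, so it lies in $Q_{b'}$. This proves (1).

A crossing $K$ contains $A\cap\alpha[a,b]$ by (2.1). The connected set $K\setminus\{a,b\}$ therefore meets $W$, and so lies in $W$. The subarc of $K$ between $a'$ and $b'$ is a crossing of $W(a',b')$. ∎

A *trap* $\tau$ consists of a cell $W_\tau=W(a,b)$ and three subcells
$$W(a,a'),\qquad V_\tau=W(a',b'),\qquad W(b',b),\qquad a<a'<b'<b.$$
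The two outer subcells are its *guards*, and $\operatorname{diam}\overline{W_\tau}$ is its *size*. It is *$\nu$-heavy* if the cores of both guards have positive $\nu$-measure. It *splits* a set $S$ if $S$ meets both of the open sets $V_\tau$ and $X\setminus\overline{W_\tau}$.

A finite family $\mathcal T$ of traps splits $S$ if one of its members does. Put $O_{\mathcal T}=\bigcup_{\tau\in\mathcal T}V_\tau$. If all traps in $\mathcal T$ have size less than $\delta$, then

$$\text{a set that meets $O_{\mathcal T}$ and is not split by $\mathcal T$ has diameter less than $\delta$.}\tag{2.2}$$

**Lemma 2.2.** *A connected set $S$ split by a trap contains the core of a guard. If $S$ is path connected, it contains a crossing of a guard.*

*Proof.* Suppose $S$ misses a point $c$ in the core of the left guard and a point $c'$ in the core of the right guard. Then $S$ misses $\partial W(c,c')$. Since $V_\tau\subset W(c,c')\subset W_\tau$, this contradicts connectedness.

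If $S$ is path connected, it contains an arc $\beta\subset\overline{W_\tau}$ from $V_\tau$ to $a$ or $b$, say to $a$. By (2.1), $\beta\cup V_\tau$ contains $a'$. Hence $a'\in\beta$, and the subarc of $\beta$ from $a$ to $a'$ is a crossing of $W(a,a')$. ∎

**Lemma 2.3.** *There is a countable family $\mathcal T_0$ of traps with the following property. If $\nu$ is a finite nonatomic measure carried by $L$, then $\nu$-almost every point lies in $V_\tau^*$ for $\nu$-heavy traps $\tau\in\mathcal T_0$ of arbitrarily small size.*

*Proof.* In each of our countably many tracks choose a countable dense subset $A_0$ of $A$. Let $\mathcal T_0$ consist of the traps with $a,a',b',b\in A_0$.

Fix a track. If $x\in A$ and $U\setminus\{x\}$ has a component other than $P_x,Q_x$, that component is a component of $U\setminus\alpha$ whose closure meets $\alpha$ exactly in $x$. So this happens for only countably many $x$. Also, a nonatomic measure on an arc gives positive mass to both one-sided neighbourhoods of almost every point. It therefore suffices to consider $x\in A$ such that $U\setminus\{x\}=P_x\cup Q_x$ and
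$$\nu(A\cap\alpha(y,x))>0,\qquad \nu(A\cap\alpha(x,z))>0\qquad\text{whenever }y<x<z.$$

Take $r>0$ such that the closed $r$-ball about $x$ lies in $U$, and let $\Sigma=\{y:d(x,y)=r\}$. The compact set $(\Sigma\cap P_x)\cup\{p\}$ lies in a continuum $R\subset P_x$: cover it by finitely many small closed connected neighbourhoods and join them by arcs. Likewise $(\Sigma\cap Q_x)\cup\{q\}$ lies in a continuum $R'\subset Q_x$.

Choose $a<x<b$ in $A_0$, outside $R\cup R'$. Since $p,q\notin W(a,b)$, both $R$ and $R'$ miss $W(a,b)$. Thus $W(a,b)$ misses $\Sigma$, so it is a cell of diameter at most $2r$. Choosing $a'<x<b'$ in $A_0$ sufficiently close to $x$ gives a heavy trap. ∎

In particular, if $\nu$ is such a probability measure, there are finite families $\mathcal T\subset\mathcal T_0$ of arbitrarily small $\nu$-heavy traps with $\nu(O_{\mathcal T})$ arbitrarily close to $1$.

**Corollary 2.4.** *Let $\nu$ be a finite nonatomic measure carried by $L$.*

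1. *The condition $\nu(K)>0$ is open in the space of subcontinua.*
2. *$\nu(\overline S\setminus S)=0$ for every connected Borel set $S$.*

*Proof.* A continuum $K$ of positive measure is split by a heavy trap. The same trap splits all nearby continua and all dense subsets of $K$. By Lemma 2.2, the connected Borel sets among these have positive measure. This proves (1). For (2), apply the same observation to $K=\overline S$ and the restriction of $\nu$ to $X\setminus S$. ∎

## 3. Stable lower bounds for entropy

**Lemma 3.1.** *Let $\mathcal K$ be a nonempty family of nonempty subsets of $X$, and fix $M\ge2$, $N\ge1$, $\eta>0$. Suppose every $K\in\mathcal K$ has subsets $K_1,\dots,K_M$, at mutual distances at least $\eta$, such that each $K_i$ has an image $f^k(K_i)$, $0\le k\le N$, containing a member of $\mathcal K$. Then $h(f)\ge\frac1N\log M$.*

*Proof.* Let $s(t)$ be the largest integer such that every member of $\mathcal K$ contains $s(t)$ points, any two of which satisfy $\max_{0\le j\le t}d(f^jx,f^jy)\ge\eta$. Taking preimages of such points in each $K_i$ gives $s(t+N)\ge Ms(t)$. Hence $s(jN)\ge M^j$. ∎

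**Lemma 3.2.** *Let $\mathcal T$ be a finite nonempty family of traps, and let $M\ge2$, $N\ge1$.*

1. *Suppose each guard has $M$ subcells with disjoint closures, such that every crossing $K$ of any of these subcells has an image $f^k(K)$, $0\le k\le N$, split by $\mathcal T$. Then $h(f)\ge\frac1N\log M$.*
2. *Suppose the core of each guard contains $4M$ points such that, for any two of them $x,y$, some $\{f^kx,f^ky\}$ with $0\le k\le N$ is split by $\mathcal T$. Then the hypothesis of* (1) *holds for $f$ and for all maps sufficiently close to $f$.*

*Proof.* For (1), apply Lemma 3.1 to the family of all crossings of guards, using Lemmas 2.1 and 2.2.

For (2), order the points as $x_1<\dots<x_{4M}$ and take the subcells $W(x_{4i-3},x_{4i})$. Every crossing of the $i$th subcell contains $x_{4i-2}$ and $x_{4i-1}$. The splitting of these finitely many pairs at specified times is an open condition on the map. ∎

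### Proof of Theorem C(1)

We may assume $h_\mu(f)>0$. Then $\mu$ is nonatomic and carried by $L$. Let $0<c<h_\mu(f)$. Choose $c'>c$ and a finite Borel partition $\xi=\{B_1,\dots,B_r\}$ with $h_\mu(f,\xi)>c'$. Choose $\beta\in(0,1/4)$ such that
$$\kappa:=-2\beta\log(2\beta)-(1-2\beta)\log(1-2\beta)+2\beta\log r<c'-c.$$

Take compact sets $C_i\subset B_i$ whose union $C$ has measure greater than $1-\beta/2$. Let $\delta>0$ be smaller than their mutual distances. Choose a finite family $\mathcal T$ of $\mu$-heavy traps of size less than $\delta$ such that $Y=C\cap O_{\mathcal T}$ has measure greater than $1-\beta$.

Let $X_n$ be the set of points $x$ such that the atom of $\bigvee_{k<n}f^{-k}\xi$ containing $x$ has measure at most $e^{-c'n}$, and $f^kx\notin Y$ for at most $\beta n$ values of $k<n$. By the Shannon–McMillan–Breiman and ergodic theorems, $\mu(X_n)\to1$.

For every guard $G$ and all large $n$, the points of $G^*\cap X_n$ thus have at least $\frac12\mu(G^*)e^{c'n}$ different $\xi$-names of length $n$. A Hamming ball of radius $2\beta n$ contains at most $e^{\kappa n}$ names. So for large $n$ we can select, in each $G^*\cap X_n$, a set of $4\lceil e^{cn}\rceil$ points whose names pairwise differ in more than $2\beta n$ places.

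For two such points $x,y$ there is $k<n$ such that $f^kx,f^ky$ both lie in $Y$, in different sets $C_i$. This pair is split, by (2.2). Lemma 3.2 gives $h(g)\ge c$ for all $g$ near $f$. ∎

## 4. Discrete spectrum

We prove Theorem C(2). The set of points of least period $n$ is invariant modulo $\mu$, and $f^n$ is the identity on it. These sets contribute discrete spectrum, so we may assume $\mu(\operatorname{Per}(f))=0$. Then almost every ergodic component of $\mu$ is nonatomic and carried by $L$.

Consider the Borel pseudometric
$$D(x,y)=\limsup_{n\to\infty}\frac1n\sum_{k<n}d(f^kx,f^ky).$$
Fix $\delta\in(0,1)$ and put
$$S=\{x:\mu\{y:D(x,y)<\delta\}=0\}.$$
This set is Borel. Since $D(fx,fy)=D(x,y)$ and $\mu$ is invariant, $f^{-1}S=S$.

**Step 1: $\mu(S)=0$.** For a finite family $\mathcal T\subset\mathcal T_0$ of traps of size less than $\delta/2$, let $Z_{\mathcal T}$ consist of the points whose orbits visit

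- the core of each guard with positive lower frequency, and
- the set $O_{\mathcal T}$ with lower frequency greater than $1-\delta/2$.

By Lemma 2.3 and the ergodic theorem, almost every ergodic component is carried by one of these countably many invariant Borel sets. If $\mu(S)>0$, some $Z=S\cap Z_{\mathcal T}$ therefore has positive measure.

Let $G$ be a guard of this $\mathcal T$. Invariance of $Z$ and Fatou's lemma give $\mu(Z\cap G^*)>0$. The $D$-balls of radius $\delta$ about points of $Z$ are null. So we can successively choose eight points of $Z\cap G^*$ at mutual $D$-distances at least $\delta$.

Let $x,y$ be two of them. If no pair $\{f^kx,f^ky\}$ were split, then (2.2) would give $d(f^kx,f^ky)<\delta/2$ whenever $f^kx\in O_{\mathcal T}$, and hence $D(x,y)<\delta$. So all the finitely many chosen pairs are split by some common time $N$. Lemma 3.2 with $M=2$ gives $h(f)>0$, a contradiction.

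**Step 2: the spectrum.** A maximal subset of $X\setminus S$ with mutual $D$-distances at least $2\delta$ is countable, since its $\delta$-balls are disjoint and have positive measure. Hence there are points $x_1,\dots,x_m$ and disjoint Borel sets $B_1,\dots,B_m$, of total measure greater than $1-\delta$, such that $D(x_i,\cdot)<2\delta$ on $B_i$.

Let $T$ be the Koopman isometry, and let $\varphi:X\to[0,1]$ be 1-Lipschitz. Put $\varphi_k=\sum_i\varphi(f^kx_i)1_{B_i}$. The reverse Fatou lemma gives
$$\limsup_{n\to\infty}\frac1n\sum_{k<n}\|T^k\varphi-\varphi_k\|_2^2\le3\delta.$$
Let $\psi$ be the projection of $\varphi$ onto the orthogonal complement of the eigenfunctions. Then
$$\|\psi\|_2^2=\langle T^k\varphi,T^k\psi\rangle\le\|T^k\varphi-\varphi_k\|_2+\sum_i|\langle1_{B_i},T^k\psi\rangle|.$$
By the Koopman–von Neumann theorem, the Cesàro averages of the last sum tend to zero. Thus $\|\psi\|_2^2\le\sqrt{3\delta}$. Since $\delta$ is arbitrary, $\psi=0$. These functions $\varphi$ span a dense subspace of $L^2(\mu)$, so $\mu$ has discrete spectrum. ∎

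## 5. Classification of ergodic measures

We prove Theorem C(3). An atomic ergodic measure is a periodic orbit. So assume that $h(f)=0$ and that $\mu$ is ergodic, nonatomic and carried by $L$.

By Section 4 and the Halmos–von Neumann theorem, $(X,\mu,f)$ is isomorphic to a rotation by $\theta$ of an infinite compact metrizable abelian group $\Gamma$, in which $\{k\theta:k\ge0\}$ is dense. Let $m$ be Haar measure and $\rho$ an invariant metric on $\Gamma$. Realize the isomorphism by a Borel injection $\pi:X_0\to\Gamma$, where $\mu(X_0)=1$, $f(X_0)\subset X_0$ and $\pi(fx)=\pi(x)+\theta$. We write $\pi(S)$ for $\pi(S\cap X_0)$.

**Lemma 5.1.** *For every $\varepsilon>0$ there is a continuum $K$ with $\mu(K)>0$ such that*
$$f^kK\cap f^lK\ne\emptyset\quad\Longrightarrow\quad\rho(k\theta,l\theta)<\varepsilon.$$

*Proof.* By Lusin's theorem, $\pi$ is continuous on a compact set $C\subset X_0$ with $\mu(C)>3/4$. Choose $\delta$ such that $x,y\in C$ and $d(x,y)<2\delta$ imply $\rho(\pi x,\pi y)<\varepsilon$. Choose a finite family $\mathcal T$ of heavy traps of size less than $\delta$ with $\mu(C\cap O_{\mathcal T})>1/2$.

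We claim that some continuum $K$ of positive measure has no iterate split by $\mathcal T$. Suppose not. In each guard choose two subcells with disjoint closures and cores of positive measure. The continua containing at least one of these cores form a compact family. It is covered by the open sets $\{K:f^kK\text{ is split}\}$, $k\ge0$, and hence by finitely many of them. Lemma 3.2(1) gives $h(f)>0$, a contradiction.

Take such a $K$, and a point $z\in K\cap X_0$ visiting $C\cap O_{\mathcal T}$ with frequency greater than $1/2$. Given $k,l$, there is $j\ge0$ such that $f^{k+j}z$ and $f^{l+j}z$ both lie in $C\cap O_{\mathcal T}$. By (2.2), $f^{k+j}K$ and $f^{l+j}K$ have diameter less than $\delta$. If $f^kK$ meets $f^lK$, these two sets meet. Then $d(f^{k+j}z,f^{l+j}z)<2\delta$, and so $\rho(k\theta,l\theta)<\varepsilon$. ∎

**Lemma 5.2.** *If an open set $\Omega\subset X$ has $s<\infty$ boundary points, then $\pi(\Omega)$ agrees modulo $m$ with a closed set having at most $s$ boundary points.*

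*Proof.* Put $E=\pi(\Omega)$. Let $\Phi,\Phi'$ be the supports of the restrictions of $m$ to $E$ and $\Gamma\setminus E$. They cover $\Gamma$, so $\partial\Phi\subset\Phi\cap\Phi'$. Also $E\triangle\Phi\subset\Phi\cap\Phi'$ modulo $m$. It suffices to show that $\#(\Phi\cap\Phi')\le s$.

Suppose $\gamma_0,\dots,\gamma_s\in\Phi\cap\Phi'$ have mutual distances greater than $5\varepsilon$. Take $K$ from Lemma 5.1, a Borel set $Y\subset\pi(K)$ of positive measure and diameter less than $\varepsilon$, and a point $y\in Y$. By continuity, there is $\varepsilon'\in(0,\varepsilon)$ such that $m(Y\cap(Y+t))>0$ whenever $\rho(t,0)<2\varepsilon'$.

Fix $i$. Let $E_1,E_2$ be the parts of the open $\varepsilon'$-ball about $\gamma_i$ inside and outside $E$. Both have positive measure, so
$$\int_\Gamma m((Y+t)\cap E_1)\,m((Y+t)\cap E_2)\,dt=\int_{E_1}\int_{E_2}m(Y\cap(Y+u-v))\,dv\,du>0.$$
The integrand on the left is continuous, hence positive at some $t=k_i\theta$ with $k_i\ge0$. It follows that $\rho(y+k_i\theta,\gamma_i)<2\varepsilon$. Since $Y+k_i\theta\subset\pi(f^{k_i}K)$, the continuum $f^{k_i}K$ meets both $\Omega$ and its complement, so it meets $\partial\Omega$.

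Two of these $s+1$ continua contain the same boundary point. For the corresponding indices, Lemma 5.1 gives $\rho(\gamma_i,\gamma_j)<5\varepsilon$, a contradiction. ∎

**Proposition 5.3.** *Either $\Gamma$ is totally disconnected, or $\Gamma\cong\mathbb Z/k\times\mathbb T$. The second case is impossible on a dendrite.*

*Proof.* Suppose $\Gamma$ is not totally disconnected. Its dual has an element of infinite order, and hence a nonzero homomorphism to $\mathbb R$. Dualizing gives a nontrivial continuous homomorphism $\mathbb R\to\Gamma$. Let $H$ be its image.

By Lemma 2.3, cells generate the Borel $\sigma$-algebra modulo $\mu$. So there is a cell $W$ such that $\pi(W)$ is not $H$-invariant modulo $m$. Let $\Phi$ be the corresponding closed set from Lemma 5.2. A coset of $H$ that misses $\partial\Phi$ is connected, so it lies in $\Phi$ or in its complement. At most two cosets meet $\partial\Phi$. Therefore $m(H)>0$.

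By Steinhaus's theorem $H$ is an open subgroup, hence compact. By the open mapping theorem it is a quotient of $\mathbb R$, so it is a circle. Being divisible and open, it is a direct factor. The quotient $\Gamma/H$ is finite and cyclic.

On a dendrite, $W=W(a,b)$ is the intersection of two open sets with one boundary point each: the component of $X\setminus\{a\}$ containing $b$, and the component of $X\setminus\{b\}$ containing $a$. One point does not disconnect a circle. By Lemma 5.2, the images of both sets are therefore $H$-invariant modulo $m$. So is $\pi(W)$, a contradiction. ∎

**Proposition 5.4.** *If $\Gamma$ is totally disconnected, then $\Gamma\cong\mathbb Z/k\times\mathbb Z_2$ for some odd $k$.*

*Proof.* Let $\mathcal N$ be the set of indices of open subgroups. For $n\in\mathcal N$ there is exactly one open subgroup of index $n$, namely $\Gamma_n=\overline{n\mathbb Z\theta}$. The set $\mathcal N$ is infinite and closed under divisors and least common multiples, and $\Gamma=\varprojlim_{n\in\mathcal N}\mathbb Z/n$.

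Call $n$ a *period* if there is a continuum $C$ with $f^nC\subset C$ and $\mu(C)=1/n$. Taking an image under $f$ does not decrease the measure of a $\sigma$-compact set. So $C,fC,\dots,f^{n-1}C$ all have measure $1/n$, and by ergodicity they partition $X$ modulo $\mu$. It follows that $n\in\mathcal N$ and that these continua correspond under $\pi$ to the cosets of $\Gamma_n$.

**Step 1: every $n\in\mathcal N$ divides a period.** Choose $\varepsilon$ such that $\rho(k\theta,l\theta)<\varepsilon$ implies $k\equiv l\pmod n$, and take $K$ from Lemma 5.1. Consider the equivalence relation on the nonnegative integers generated by $f^kK\cap f^lK\neq\emptyset$. It is preserved by adding $1$. By Poincaré recurrence, $0$ is equivalent to a positive integer. If $R$ is the least such integer, the relation is congruence modulo $R$, and $n\mid R$.

The sets $S_j=\bigcup_{k\equiv j\ (R)}f^kK$ are connected and disjoint, and $fS_j\subset S_{j+1}$. Each has measure $1/R$. By Corollary 2.4(2), the continuum $\overline{S_0}$ shows that $R$ is a period.

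**Step 2: localization.** Choose a heavy trap $\tau$ with $\mu(V_\tau^*)>0$, and use the notation $U,\alpha,A$ for its track. By Step 1, there are periods $n_1\mid n_2\mid\cdots$ with $\bigcap_i\Gamma_{n_i}=\{0\}$. By martingale convergence, there are a period $r$ and a coset $\Delta$ of $\Gamma_r$ such that:

- $1/r$ is smaller than the measure of the core of either guard;
- $\pi(V_\tau^*)$ fills more than two thirds of $\Delta$.

A continuum corresponding to $\Delta$ modulo null sets meets $V_\tau$. By Lemma 2.2 it is not split by $\tau$, so it lies in $\overline{W_\tau}\subset U$.

We will prove:
$$\text{if $qr$ is a period and $q\ge3$, then $q$ is even and $qr/2$ is a period.}\tag{5.1}$$
By induction, every period divisible by $r$ then has the form $2^ir$. By Step 1, every element of $\mathcal N$ divides such a number. This proves the proposition, with $k$ the odd part of $r$.

**Step 3: ordering the pieces.** Let $qr$ be a period with $q\ge3$, and put $F=f^r$. There are continua $C$ and $E_t$, $t\in\mathbb Z/q$, corresponding to $\Delta$ and to the cosets of $\Gamma_{qr}$ inside $\Delta$, such that
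$$FC\subset C,\qquad FE_t\subset E_{t+1}.$$
Replacing $C$ by $C\cup\bigcup_tE_t$, we may assume that $E_t\subset C$. By Step 2, $C\subset U$, and the set
$$\Lambda=\{t:\mu(E_t\cap A)>0\}$$
has more than $2q/3$ elements.

For $t\in\Lambda$ choose points $z_t<z_t'$ of $E_t\cap A$ lying in no other $E_u$. By (2.1), each $E_t\cap A$ is order-convex in $A$. So the arcs $\alpha[z_t,z_t']$ are disjoint, and they define a linear order $\prec$ on $\Lambda$. If $t\prec u\prec v$, then
$$E_t\subset P_{z_u},\qquad E_v\subset Q_{z_u'},\qquad E_u\cap A\subset\alpha(z_t,z_v).\tag{5.2}$$

**Step 4: a bridge between two pieces.** We claim that there are $t\ne u$ in $\mathbb Z/q$ and a continuum $K\subset C$ meeting $E_t$ and $E_u$ such that
$$\mu(F^jK\cap E_{w+j})=0\qquad\text{for all }j\ge0,\ w\notin\{t,u\}.\tag{5.3}$$

Suppose not. For each $t\ne u$, the subcontinua of $C$ meeting $E_t$ and $E_u$ form a compact family. For fixed $j,w$, the failure of (5.3) is an open condition, by Corollary 2.4(1). So there is $N$ such that every subcontinuum of $C$ meeting two pieces has an image under some $F^j$, $j\le N$, meeting three pieces.

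Since $\#\Lambda>2q/3$, every three-element subset of $\mathbb Z/q$ has a translate inside $\Lambda$. After at most $q$ further iterates the image therefore belongs to
$$\mathcal K=\{\text{subcontinua of $C$ meeting three pieces with indices in $\Lambda$}\}.$$
This family contains $C$.

Let $K\in\mathcal K$ meet $E_t,E_u,E_v$, where $t\prec u\prec v$. Applying (2.1) to $K\cup E_t\cup E_v$ shows that $z_u,z_u'\in K$. Put
$$K^-=K\cap(P_{z_u}\cup\{z_u\}),\qquad K^+=K\cap(Q_{z_u'}\cup\{z_u'\}).$$
The closed sets $K^-$ and $K\setminus P_{z_u}$ cover $K$ and meet only in $z_u$, so $K^-$ is a continuum. The same holds for $K^+$. By (5.2), each of them meets two pieces, so each has an image in $\mathcal K$ within $N+q$ iterates.

The compact sets $C\cap(P_{z_u}\cup\{z_u\})$ and $C\cap(Q_{z_u'}\cup\{z_u'\})$ are disjoint, because $P_{z_u}\cup\{z_u\}\subset P_{z_u'}$. Thus the distance between $K^-$ and $K^+$ has a positive lower bound independent of $K$. Lemma 3.1 gives $h(F)>0$, a contradiction.

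**Step 5: proof of (5.1).** Shift the indices so that the continuum in (5.3) has $t=0$ and $u=s\ne0$. For $w\in\mathbb Z/q$, let $B_w$ be the closure of
$$E_w\cup E_{w+s}\cup\bigcup_{j\equiv w\ (q)}F^jK.$$
Then $FB_w\subset B_{w+1}$. By (5.3) and Corollary 2.4(2), $B_w$ is a subcontinuum of $C$ equal to $E_w\cup E_{w+s}$ modulo $\mu$.

Suppose $s$ has order at least $3$ in $\mathbb Z/q$. Some coset of $\langle s\rangle$ has more than two thirds of its elements in $\Lambda$, so it contains three elements $t\prec u\prec v$. Take the union of the $B_w$ over this coset, omitting $w=u-s$ and $w=u$. This is a continuum that contains $E_t$ and $E_v$ and meets $E_u$ in a null set. But by (2.1) and (5.2) it contains $E_u\cap A$, a contradiction.

Hence $q$ is even and $s=q/2$. The continuum $B_0\cup B_s$ has measure $2/(qr)$ and is mapped into itself by $f^{qr/2}$. This proves (5.1), and completes the proof of Theorem C. ∎

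## 6. Proofs of Theorem A and Corollary B

**Lemma 6.1.** *If $X\setminus L$ is uncountable, then $X$ contains a Gehman dendrite.*

*Proof.* Let $Z$ be the set of condensation points of $X\setminus L$ that belong to $X\setminus L$. It is nonempty and has no isolated points.

We first describe a branching step. Let $I$ be an arc from $v$ to $x\in Z$, and let $\Omega$ be an open neighbourhood of $x$ missing $v$. We find a point $c\in I\cap\Omega$ and arcs $I_0,I_1\subset\Omega$ from $c$ to points of $Z$, such that $I[v,c],I_0,I_1$ pairwise meet only in $c$.

Choose a connected open set $\Omega'$ with $x\in\Omega'\subset\Omega$, so small that $I[c,x]\subset\Omega$ for all $c\in I\cap\Omega'$. Take $y\in Z\cap\Omega'$ with $y\ne x$.

- Suppose $y\notin I$. The open set $\Omega'\setminus\{x\}$ is connected, since $x\notin L$. Join $y$ to $I$ by an arc in this set, stopping at its first point $c$ on $I$. Use this arc and $I[c,x]$.
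- If $y\in I$, do the same with $I[v,y]$ in place of $I$ and with $x,y$ exchanged.

Now iterate over finite binary words $w$. We have an arc $I_w$ from $v_w$ to $x_w\in Z$, and an open neighbourhood $\Omega_w$ of $x_w$ that misses $v_w$ and has diameter at most $2^{-|w|}$. The branching step gives $c_w$ and arcs $I_{w0},I_{w1}$ starting at $v_{w0}=v_{w1}=c_w$. Put $J_w=I_w[v_w,c_w]$. Choose $\Omega_{w0},\Omega_{w1}$ with disjoint closures inside $\Omega_w$, such that $\overline{\Omega_{wi}}$ misses $J_w\cup I_{w(1-i)}$.

If $w'$ properly extends $w$, then $J_{w'}\subset\Omega_w$. It follows that the arcs $J_w$, for nonempty $w$, meet exactly as the edges of the binary tree do. The points $\bigcap_n\overline{\Omega_{\omega|n}}$, for $\omega\in\{0,1\}^{\mathbb N}$, are distinct and lie on none of these arcs. The resulting map $\mathbb G\to X$ is injective. It is continuous because the diameters of the $\Omega_w$ tend to zero. ∎

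### Proof of Theorem A

Lemma 6.1 gives (a)⇒(b). Assume (b). Every atom of an invariant probability measure is periodic, so every invariant measure is carried by $L\cup\operatorname{Per}(f)$. Theorem C gives (c) and (d). Together with the variational principle it gives (e), which implies (f).

It remains to show that (c), (d) and (f) fail when $\mathbb G\subset X$. We use the standard shift on $\mathbb G$, as in [11, 15]. Label the vertices by finite binary words and the ends by infinite ones. Let $\sigma$ fix the root, delete the first letter of every other word, and act linearly on edges. Every point other than an end is eventually mapped to the root.

Let $\Sigma$ be a one-sided binary subshift of zero entropy with a nonatomic weakly mixing measure, for example Chacon's. The arcs from the root to $\Sigma$ form a $\sigma$-invariant dendrite. Let $r_\Sigma$ retract $X$ onto it. The map $\sigma\circ r_\Sigma$ extends the shift on $\Sigma$, and all its invariant measures are carried by $\Sigma$ and the root. So it has zero entropy, and (c) and (d) fail.

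Next let $r$ retract $X$ onto $\mathbb G$, and let $r_n$ be the natural retraction of $\mathbb G$ onto its subtree of depth $n$. Each map $\sigma\circ r_n\circ r$ has a constant iterate, and so has zero entropy. These maps converge uniformly to $\sigma\circ r$, which has entropy $\log2$. Thus (f) fails. ∎

### Proof of Corollary B

Huang, Wang and Ye [7, Theorem 1.2] proved Sarnak's conjecture for every homeomorphism of a compact metric space all of whose invariant measures have discrete spectrum.

Assume (a) and $h(f)=0$, and fix $x\in X$. Consider the shift orbit closure of
$$(\dots,*,*,x,fx,f^2x,\dots)\in(X\sqcup\{*\})^{\mathbb Z}.$$
It consists of the shifts of this nonperiodic point, the constant sequence $*$, and full orbits of $f$. Each of its invariant measures is thus a convex combination of a fixed point mass and the natural extension of an $f$-invariant measure. By Theorem A these all have discrete spectrum, so [7] gives the conclusion for $x$.

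If $\mathbb G\subset X$, every self-map $g$ of $\mathbb G$ extends to the self-map $g\circ r$ of $X$, which has the same entropy. By [15], Sarnak's conjecture for self-maps of $\mathbb G$ is equivalent to the full conjecture. ∎

## 7. Proof of Theorem D

Every non-endpoint of a dendrite is a cut point. So (b) holds, and part (1) follows from Theorem C.

For part (2) we need a pullback property. Suppose $I,J$ are arcs with $f^kJ\supset I$. Travel along $J$ from a preimage of the first endpoint of $I$ to a preimage of the second. For $y\in I$, let $\phi(y)$ be the first point reached whose image is $y$. A path in a dendrite contains the arc between any two of its points. Hence $\phi:I\to J$ is well defined and strictly monotone, $f^k\circ\phi=\mathrm{id}$, and
$$f^k\big(J[\phi(y),\phi(y')]\big)\supset I[y,y'].$$
In particular, disjoint subarcs of $I$ are covered by disjoint subarcs of $J$.

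Let $0<c<h(f)$, and choose an ergodic measure of entropy greater than $c$. In a dendrite each cell has exactly one crossing. The proof in Section 3 therefore gives a finite family $\mathcal I$ of arcs and integers $M,N$, with $\frac1N\log M\ge c$, such that each arc of $\mathcal I$ has $M$ disjoint subarcs, each covering a member of $\mathcal I$ within $N$ iterates.

These coverings define a finite directed graph on $\mathcal I$. Pass to a strongly connected component with no outgoing edges, and fix an arc $I$ in it. By repeated pullback, $I$ has $M^\ell$ disjoint subarcs, each covering an arc of this component within $\ell N$ iterates. Each then covers $I$ within $n_\ell=(\ell+\#\mathcal I)N$ iterates. At least $M^\ell/(n_\ell+1)$ of them do so at the same time.

Letting $\ell\to\infty$ shows that the supremum over horseshoes is at least $c$. Lemma 3.1, with $\mathcal K=\{I\}$, shows that it is at most $h(f)$.

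Finally, an $(n,s)$-horseshoe gives monotone right inverses $\phi_i:I\to J_i$ of $f^n$. For even $j$, at least $s^{j-1}$ of the compositions $\phi_{i_1}\circ\dots\circ\phi_{i_j}$ are increasing. An increasing function from a compact interval to itself has a fixed point, even if it is discontinuous. These fixed points are fixed by $f^{nj}$ and have distinct itineraries. Thus $\#\operatorname{Fix}(f^{nj})\ge s^{j-1}$, which gives the growth estimate. ∎

## 8. Proof of Theorem E

We construct a map with a non-diagonal IN-pair, all of whose orbits converge to one fixed point $o$. Such a map has zero entropy and no Li–Yorke pair. It is also tame: an infinite independence set for two disjoint closed sets would give, by compactness, an orbit visiting both infinitely often.

**The arcs.** If every point had a neighbourhood that is a finite tree, $X$ would be a graph [18, Theorem 9.10]. Choose a point $o$ with no such neighbourhood.

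We construct arcs $\gamma_n$ starting at $o$, with diameters tending to zero, and nondegenerate terminal subarcs $T_n$ such that $T_n\cap\gamma_m=\emptyset$ for $m\ne n$. Suppose that $o$ and the arcs already chosen form a tree $Z$. Take $e\notin Z$ very close to $o$. Follow a small arc from $e$ towards $o$ until it first meets $Z$, and continue to $o$ inside $Z$. This is the new arc. If $e$ is close enough to $o$, it is as small as we wish and misses the earlier $T_m$. Choose its terminal subarc at $e$ disjoint from $Z$.

Reindex by $\mathbb Z$, and parametrize the arcs so that $\gamma_n(0)=o$ and $T_n=\gamma_n[\frac12,1]$. The sets $R_n=\bigcup_{m\ne n}\gamma_m$ are compact. So the sets
$$O_n=\{x:d(x,T_n)<d(x,R_n)\}$$
are disjoint open neighbourhoods of the $T_n$, and $O_n\cap R_n=\emptyset$. By the Tietze and Urysohn theorems, there are continuous functions $u_n:X\to[0,1]$, vanishing outside $O_n$, with $u_n(\gamma_n(t))\le t$ and with equality for $t\ge\frac12$.

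**The map.** Choose $\frac12<q_0<q_1<\cdots\to1$ and disjoint closed intervals $I_j\subset(\frac12,1)$ with $q_j$ in the interior of $I_j$. Let $t_j\ge2$, $j\ge1$, be integers tending to infinity, specified below. Write $t_j=n_j+m_j+1$ with $n_j=\lfloor t_j/2\rfloor$.

Define a path $g_n:[0,1]\to X$ to equal $\gamma_{n+1}$, except on the finitely many $I_j$ with $n_j=n$. On such an interval it descends $\gamma_{n+1}$ to $o$, climbs $\gamma_{-m_j}$, and returns the same way, so that
$$g_n(q_j)=\gamma_{-m_j}(q_{j-1}),\qquad g_n(t)\in\gamma_{n+1}[0,t]\cup\gamma_{-m_j}[0,q_{j-1}]\quad(t\in I_j).$$
Put $f=g_n\circ u_n$ on $O_n$, and $f=o$ elsewhere. This map is continuous, because $g_n(0)=o$ and the diameters of the paths $g_n$ tend to zero.

After one step every orbit lies on the arcs. A point $\gamma_n(t)$ either moves to some $\gamma_{n+1}(t')$ with $t'\le t$, or *jumps* to some $\gamma_{-m_j}(t')$, where $t'\le q_{j-1}<\min I_j\le t$. The indices $j$ of successive jumps strictly decrease. Each orbit therefore makes finitely many jumps and then converges to $o$.

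**The IN-pair.** The orbit of $\gamma_0(q_j)$ passes along
$$\gamma_0,\gamma_1,\dots,\gamma_{n_j},\gamma_{-m_j},\dots,\gamma_0$$
and reaches $\gamma_0(q_{j-1})$ at time $t_j$.

Let $(t_j)$ be a concatenation of blocks, one for each $\ell=2,3,\dots$ and each $S\subset\{1,\dots,\ell\}$, in order of increasing $\ell$. The block lists, in reverse order, the successive differences of the set $\{0\}\cup\ell S\cup\{\ell(\ell+1)\}$. All its entries are at least $\ell$, so $t_j\to\infty$.

Let $j$ be the last index of this block, and let $1\le i\le\ell$. If $i\in S$, then $f^{\ell i}(\gamma_0(q_j))=\gamma_0(q_{j'})$ for an index $j'$ in the block. If $i\notin S$, this point lies on an arc $\gamma_n$ with $|n|\ge\ell$. So for any neighbourhoods of $\gamma_0(1)$ and $o$, the set $\{\ell,2\ell,\dots,\ell^2\}$ is an independence set once $\ell$ is large. Thus $(\gamma_0(1),o)$ is an IN-pair. ∎

Theorems A and E separate the two kinds of sequence entropy. The description of topological sequence entropy in [13, 14] holds exactly on graphs. The vanishing of Kushnirenko's measure-theoretic sequence entropy [12] for all zero-entropy maps holds exactly on the Peano continua that contain no Gehman dendrite.
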